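\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cake}{\textsc{Cake}^*}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}

\title{A Polylogarithmic Upper Bound for\\ Envy-Free Cake Cutting with Six Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the number of queries needed to divide a cake into connected pieces with envy at most $\eps$. For monotone Lipschitz valuations, a bound polynomial in $\log(1/\eps)$ is known for up to five agents and is impossible for seven or more \cite{MS26}. The case of six agents was left open, and the best upper bound was $O(1/\eps)$ even for additive valuations. We settle this case with a deterministic algorithm that makes $O(\log^4(1/\eps))$ value queries. The algorithm rests on a decomposition theorem for a relaxed problem, in which two of the six pieces are left unassigned and affect the search only through signs.
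\end{abstract}

\section{Introduction}

In 1980, Stromquist \cite{Str80} and Woodall \cite{Woo80} showed that a cake $[0,1]$ can be cut into $k$ intervals, one for each of $k$ agents, so that nobody prefers the interval of another agent. For $k\ge3$, no finite protocol always finds such a division \cite{Str08}. One therefore asks for an \emph{$\eps$-envy-free} division, in which no agent values another piece more than $\eps$ above her own. The basic question is whether the number of queries can be polynomial in $\log(1/\eps)$.

Br\^anzei and Nisan \cite{BN22} gave an upper bound of $O(1/\eps)$ and a lower bound of $\Omega(\log(1/\eps))$ for every fixed number $k\ge3$ of additive agents. For monotone Lipschitz valuations, Deng, Qi and Saberi \cite{DQS12} solved the case $k=3$ with $O(\log^2(1/\eps))$ value queries. Hollender and Rubinstein \cite{HR25} solved $k=4$ with $O(\log^3(1/\eps))$ value queries and asked about larger $k$. Very recently, Mackenzie and Suzuki \cite{MS26} obtained the same bound for $k=5$; see also \cite{FHLT26}. They also proved that $\Omega(\eps^{-1/3})$ queries are needed for every $k\ge7$, even for additive valuations with bounded densities. They left $k=6$ open, both for additive and for monotone valuations.

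\medskip\noindent\textbf{Our contribution.}
We show that six agents fall on the tractable side.

\begin{theorem}\label{thm:main}
Given $L\ge1$, $\eps\in(0,1/2]$ and six monotone $L$-Lipschitz valuations, a deterministic algorithm finds a connected $\eps$-envy-free division with $O(\log^4(L/\eps))$ value queries. Apart from the queries, it runs in time polynomial in $\log(L/\eps)$.
\end{theorem}

\begin{corollary}\label{cor:rw}
For six arbitrary nonatomic additive valuations, a connected $\eps$-envy-free division can be found deterministically with $O(\log^5(1/\eps))$ Robertson--Webb queries.
\end{corollary}

Together with the results above, this shows that for fixed $k$ the query complexity is polylogarithmic \emph{if and only if $k\le6$}. Theorem~\ref{thm:main} also gives a polynomial-time algorithm when the six valuations are given by polynomial-time evaluation procedures. For seven agents that problem is UEOPL-hard \cite{MS26}.

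\subsection{Sketch of the Algorithm}

One ingredient echoes an idea that Chen and Li \cite{CL22}, building on \cite{FPS22}, used for Tarski fixed points. After fixing a coordinate, they do not solve the inner problem. Their relaxation $\textsc{Tarski}^*$ extracts only a sign from it, they keep these signs monotone, and the outer binary search is run once, on top of everything else. We too extract only a sign from our inner problem. We do not invoke their decomposition theorem, since our problem needs a different one.

Denote the cuts by $a\le b\le c\le m\le t$ and the pieces by
\[
A=(0,a),\quad P=(a,b),\quad Q=(b,c),\quad B=(c,m),\quad C=(m,t),\quad D=(t,1).
\]
As in the five-agent algorithm of \cite{MS26}, two adjacent pieces $P,Q$ are \emph{private} and the others are \emph{public}. We also take from \cite{MS26} the device of placing $b$ by second order statistics of the agents' marks. Assigning $P$ and $Q$ is our inner problem. It removes two agents, and the other four must then be matched to $A,B,C,D$.

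Fix the cut $m$, which we call the \emph{level}. Each public piece now has only one moving end. We show that the positions at which the public pieces satisfy Hall's condition with one agent to spare form a \emph{tree}. Each edge of the tree splits the agents into two teams, and the removal succeeds on that edge if it takes one agent from each team.

The two removed agents can change any number of times along an edge, so we do not follow them. We record only a sign, which says whether one designated team, on its own, overdemands the private pieces. This sign is monotone along every edge of the tree except at most one \emph{hard} edge. As $m$ varies, the fixed points of these signs trace out a graph, and a parity argument in this graph gives a solution.

Without hard edges, binary search on $m$ would now suffice. On hard edges the graph may cross one level many times, but there its points are determined by the cut $c$. Our decomposition theorem merges the parameters $m$ and $c$ into one label that has $O(1)$ discontinuities and takes each value $O(1)$ times. The algorithm is a binary search on this label.

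\section{Preliminaries}

A \emph{valuation} assigns a value $v(x,y)\in[0,1]$ to each interval $[x,y]\subseteq[0,1]$, with $v(x,y)=0$ for $y\le x$. It is \emph{monotone} if enlarging an interval never lowers its value. It is \emph{$L$-Lipschitz} if $|v(x,y)-v(x',y')|\le L(|x-x'|+|y-y'|)$. A \emph{value query} returns $v_i(x,y)$. In the \emph{Robertson--Webb} model, the valuations are nonatomic probability measures, and one may also ask for a point $y$ at which $v_i(x,y)$ has a prescribed value.

We first make the valuations piecewise linear and strictly monotone, as in \cite{HR25}. Let $n=\lceil 26L/\eps\rceil$ and $\gamma=1/n$. On the grid of step $\gamma$ in $[0,1]^2$, round $v_i$ down to a multiple of $\gamma$. Cut each grid square along its diagonal parallel to $y=x$ and interpolate linearly. Extend the result to $\R^2$ by clipping both arguments to $[0,1]$, and then add $\gamma(y-x)$. The resulting continuous function $w_i:\R^2\to\R$ has the following properties.
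\begin{itemize}
\item It decreases in $x$ and increases in $y$, with slopes between $\gamma$ and $L+2$ in absolute value.
\item It has the sign of $y-x$.
\item It is within $(2L+2)\gamma\le4L\gamma$ of $v_i$ on $[0,1]^2$.
\item It can be evaluated with $O(1)$ queries.
\end{itemize}
From now on, values are measured by $w_i$. During the search, cuts are arbitrary real numbers and pieces may have negative length.

Call a rational number \emph{short} if its numerator and denominator are at most $n^{O(1)}$ in absolute value. Call a set or a function \emph{simple} if it is defined over $\R$ by a first-order formula of bounded length that uses $+$, $<$, the functions $w_i$ and short constants. The next fact lets us compute exactly.

\begin{fact}\label{fact:short}
A simple set is a finite Boolean combination of linear inequalities with short coefficients. In particular, simple functions are piecewise linear and have short values at short points, and the boundary points of a simple subset of $\R$ are short. The endpoint of a simple half-line can be found exactly with $O(\log n)$ membership tests at short points.
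\end{fact}
\begin{proof}
The first claim holds for the graph of $w_i$. Fourier--Motzkin elimination of one quantifier combines inequalities only in pairs, and there are $O(1)$ quantifiers. For the last claim, distinct short numbers differ by at least $n^{-O(1)}$, so we can bisect and then round by continued fractions.
\end{proof}

We nest these searches only to a bounded depth, so all hidden constants are absolute. All points that we compute are short.

\section{Reduction to $\Cake$}

A \emph{configuration} is a point $x=(a,c,m,t)\in\R^4$. It specifies the four public pieces. Let $u_i$ be the largest value of a public piece for agent $i$. She \emph{wants} the public pieces of value $u_i$. For a set $S$ of public pieces, let $N_x(S)$ be the set of agents who want some piece in $S$. Define
\[
\Sigma=\big\{x:\ 0\le m\le1\ \text{ and }\ |N_x(S)|\ge|S|+1\ \text{for all } S\neq\emptyset\big\},
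\]
and let $\Sigma_m$ be its part at level $m$. At $x\in\Sigma$, a set $S$ is \emph{tight} if $|N_x(S)|=|S|+1$, and then $N_x(S)$ is a \emph{tight team}. The set of all four pieces is never tight.

Define the marks $\alpha_i$ and $\beta_i$ by
\[
w_i(a,\alpha_i)=u_i=w_i(\beta_i,c).
\]
Thus $P$ is worth at least $u_i$ to agent $i$ when $b\ge\alpha_i$, and $Q$ is worth at least $u_i$ when $b\le\beta_i$. Note that
\begin{equation}\label{eq:marks}
\alpha_i\text{ is strictly increasing in $a$ and in $u_i$,}\qquad
\beta_i\text{ is strictly increasing in $c$ and in $-u_i$.}
\end{equation}
Let $\alpha_{(1)}\le\alpha_{(2)}$ be the two smallest of the $\alpha_i$, and let $\beta_{(1)}\ge\beta_{(2)}$ be the two largest of the $\beta_i$. For a nonempty set $T$ of agents, define its \emph{pressure} $\pi_T$, and define the \emph{excess} $E$, by
\[
\pi_T=\max_{i\in T}\beta_i-\min_{i\in T}\alpha_i,\qquad
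E=\min\big\{\beta_{(2)}-\alpha_{(2)},\ \beta_{(1)}-\alpha_{(1)}-2\gamma\big\}.
\]
Both are continuous in $x$, and $\pi_T$ can only grow when $T$ grows. A bar denotes the complement of a set. We say that $x\in\Sigma$ is \emph{decided} if some tight team $T$ satisfies $\pi_T>\gamma>\pi_{\bar T}$.

\begin{definition}[$\Cake$]
Given query access to $w_1,\ldots,w_6$, find an undecided $x\in\Sigma$ with $E(x)=0$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\Sigma$ is compact. At levels $m<1$, all $u_i$ are positive and all public pieces have positive length. The set $\Sigma_1$ is the single point $x^1=(0,1,1,1)$. We have $E(x^1)>0$, and $E<0$ on $\Sigma_0$.
\item[(b)] Distinct maximal tight sets at $x$ have disjoint teams.
\item[(c)] A set that is tight at $x$ is tight, with the same team, at all nearby points of $\Sigma$. Hence the undecided points form a closed set.
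\end{enumerate}
\end{lemma}
\begin{proof}
For $x'$ near $x$ we have $N_{x'}(S)\subseteq N_x(S)$. This gives (c) and shows that $\Sigma$ is closed.

If $m<1$, then $C$ or $D$ has positive length, so all $u_i$ are positive. Every public piece is wanted, so each has positive length. Someone wants $C\subseteq[0,1]$, which bounds the lengths of $A$ and $B$. At level $0$ we get $\beta_i<c<0<a<\alpha_i$, so $E<0$. At level $1$, both $C$ and $D$ can be wanted only if $t=1$. Then all four pieces can be wanted only if all have length zero. At this point $\alpha_i=0$ and $\beta_i=1$. This proves (a).

For (b), suppose that the teams of two tight sets $S,S'$ intersect. The intersection contains $N_x(S\cap S')$, so it has at least $|S\cap S'|+1$ agents. Thus $|N_x(S\cup S')|\le|S\cup S'|+1$, and $S\cup S'$ is tight.
\end{proof}

\begin{lemma}\label{lem:reduction}
A solution of $\Cake$ yields a connected $\eps$-envy-free division with $O(\log n)$ further queries.
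\end{lemma}
\begin{proof}
Let $I=\{i:\alpha_i\le\alpha_{(1)}+\gamma\}$ and $J=\{j:\beta_j\ge\beta_{(1)}-\gamma\}$. Suppose that every pair $i\in I$, $j\in J$ lies in a common tight team. By Lemma~\ref{lem:basic}(b), one tight team $T$ contains $I\cup J$. Then $\pi_T=\beta_{(1)}-\alpha_{(1)}\ge2\gamma$. Moreover, $\pi_{\bar T}$ is at most each of the two terms in the definition of $E$, so $\pi_{\bar T}\le0$. This makes $x$ decided, a contradiction. So we can fix $i\in I$ and $j\in J$, possibly equal, such that no tight team contains both.

Put $b=\alpha_{(2)}$. Since $E=0$, we have $m<1$ and $b\le\beta_{(2)}\le b+2\gamma$. Lemma~\ref{lem:basic}(a) then gives $0<a<b<c<m<t<1$. For $h\ne i$ we have $\max\{\alpha_h,\alpha_i\}\ge b$ and $\alpha_i\le\alpha_h+\gamma$. The same reasoning applies to the $\beta$'s. Hence
\[
\alpha_i\le b+\gamma,\qquad \alpha_h\ge b-\gamma\ \ (h\ne i),\qquad
\beta_j\ge b-\gamma,\qquad \beta_h\le b+3\gamma\ \ (h\ne j).
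\]
Let $\delta=3(L+2)\gamma$. Then $P$ is worth at least $u_i-\delta$ to $i$ and at most $u_h+\delta$ to any other agent $h$. The same holds for $Q$ and $j$.

If $i\ne j$, give $P$ to $i$ and $Q$ to $j$. If $i=j$, let $i$ take the private piece she prefers. At least two agents have $\alpha_h\le b$ and at least two have $\beta_h\ge b$. So the other private piece can go to some $h\ne i$ who values it at least $u_h$.

In both cases we have removed two agents, and at most one from each tight team. By Hall's theorem, the other four can receive distinct public pieces that they want. The envy is at most $2\delta$ under the $w_i$, and therefore at most $2\delta+8L\gamma\le26L\gamma\le\eps$ under the $v_i$.
\end{proof}

Section~\ref{sec:dec} establishes the following bound.

\begin{lemma}\label{lem:star}
$\Cake$ can be solved with $O(\log^4n)$ queries in time polynomial in $\log n$.
\end{lemma}

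Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:reduction} and~\ref{lem:star}. The corollary uses the standard quantile discretization \cite{BN22,HR25}.

\begin{proof}[Proof of Corollary~\ref{cor:rw}]
Let $K=\lceil8/\eps\rceil$. Each agent has $K-1$ marks that cut the cake into parts of value $1/K$. We query marks on demand and store the answers. Let $0=z_0\le\cdots\le z_R=1$ be the merged list, where $R=6K-5$. Selection in six sorted lists finds any $z_j$ with $O(\log K)$ queries.

Let $v_i'$ be the additive valuation whose distribution function linearly interpolates the points $(j/R,\,v_i(0,z_j))$. It is $6$-Lipschitz. Apply Theorem~\ref{thm:main} to the $v_i'$ with error $\eps/2$. Round each cut down to some $j/R$ and cut the original cake at $z_j$. Each value changes by at most $2/K$, so the envy is at most $\eps$.
\end{proof}

\section{A Decomposition Theorem for $\Cake$}\label{sec:dec}

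The next theorem decomposes $\Cake$ into a one-parameter family of problems of constant size.

\begin{theorem}\label{thm:dec}
There are a finite graph $G$, drawn in $\Sigma$ with short nodes and straight segments, and a simple real function $\Phi$ defined at all points of $G$, with the following properties.
\begin{enumerate}
\item The point $x^1$ is a node of odd degree. Every other node of odd degree solves $\Cake$.
\item With $O(\log^4n)$ queries, one can list $O(1)$ points that include all discontinuities of $\Phi$ on $G$.
\item Given a short $y$, one can list with $O(\log^3n)$ queries $O(1)$ points that include all points of $G$ with $\Phi=y$.
\item Given a short $x$, one can decide with $O(\log^3n)$ queries whether $x$ lies on $G$. If it does, one can also find $\Phi(x)$ and the $O(1)$ directions in which $G$ leaves $x$.
\end{enumerate}
All these procedures run in time polynomial in $\log n$.
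\end{theorem}

\begin{algorithm}[t]
\caption{Solving $\Cake$ by binary search on $\Phi$}\label{alg}
Let $Y_0$ consist of $x^1$ and the points listed in Theorem~\ref{thm:dec}(2).\\
Set $y^-=-n^\kappa$ and $y^+=n^\kappa$, for a sufficiently large constant $\kappa$.\\
\While{$y^+-y^->n^{-\kappa}$}{
Let $y=(y^-+y^+)/2$. Let $Y$ consist of $Y_0$ and the points listed for $y$ in Theorem~\ref{thm:dec}(3).\\
If a point of $Y$ solves $\Cake$, return it.\\
Count the pairs $(x,d)$ such that $x\in Y$, the graph $G$ leaves $x$ in direction $d$, and $\Phi<y$ just beyond $x$ in that direction.\label{line:count}\\
If the count is odd, set $y^+=y$. Otherwise set $y^-=y$.
}
Recover the short number $y\in[y^-,y^+]$, and return a solution among the points listed for $y$.
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
We use Algorithm~\ref{alg}.

\textbf{Correctness.} Let $X$ be the set of odd-degree nodes other than $x^1$. Then $|X|$ is odd. Consider a round that does not return, so that $Y\cap X=\emptyset$. Subdivide $G$ so that its points in $Y$ are nodes and the condition $\Phi<y$ is constant on each open segment. Let $G_y$ consist of the segments on which it holds.

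At a node outside $Y$, the function $\Phi$ is continuous and differs from $y$. Such a node has odd degree in $G_y$ exactly when it lies in $X$ and has $\Phi<y$. The degrees in $G_y$ have an even sum, so the count on line~\ref{line:count} has the parity of $|\{x\in X:\Phi(x)<y\}|$.

Hence $[y^-,y^+]$ always contains $\Phi(x)$ for some $x\in X$. These values are short, with a bound that does not depend on $\kappa$. For large $\kappa$, the final interval contains only one rational within this bound, and we recover it by continued fractions.

\textbf{Query complexity.} There are $O(\log n)$ rounds. By Fact~\ref{fact:short}, the test on line~\ref{line:count} needs one evaluation of $\Phi$ at $x+n^{-\kappa'}d$, for a sufficiently large constant $\kappa'$. So each round takes $O(\log^3n)$ queries.
\end{proof}

It remains to prove Theorem~\ref{thm:dec}.

\subsection{Each level is a tree}

Fix $m$. Define the \emph{sizes} of the public pieces as $s_A=a$, $s_B=-c$, $s_C=t$ and $s_D=-t$. For each agent, the value of a piece is an increasing bijection $\R\to\R$ of its size. A configuration is a size vector with $s_C+s_D=0$. In the next lemma we drop this constraint.

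A set $T$ of agents \emph{covers} a nonempty set $S$ of pieces if $|T|=|S|+1$ and, when only the pieces in $S$ are offered, every nonempty $S'\subseteq S$ contains a favorite piece of at least $|S'|+1$ agents in $T$. This is the condition that any one agent may leave, studied by Meunier and Su \cite{MSu19}. The proof below uses arguments that are standard for assignment markets (cf.\ \cite{DG85}).

\begin{lemma}\label{lem:curve}
Let $|T|=|S|+1$ and $j\in S$. For each value of $s_j$, there is exactly one $s\in\R^S$ at which $T$ covers $S$. It is continuous in $(s_j,m)$, and all its coordinates are strictly increasing in $s_j$. It can be computed with $O(\log n)$ queries.
\end{lemma}
\begin{proof}
Suppose that $T$ covers $S$ at both $s$ and $s'$, and that $H=\{h:s'_h>s_h\}$ is neither empty nor all of $S$. At least $|H|+1$ agents have a favorite in $H$ at $s$. At $s'$, all their favorites lie in $H$. This leaves at most $|S\setminus H|$ agents for $S\setminus H$, a contradiction. Uniqueness and monotonicity follow.

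For existence, choose $K$ so large that every agent finds each other piece worse than $j$ at size $-K$ and better than $j$ at size $K$. Let $\eta=|T|/|S|$. Let $\Delta(s)$ be the convex set of demand vectors obtained when each agent spreads one unit over her favorites. Kakutani's theorem gives $s$ and $d\in\Delta(s)$ such that, for each $h\ne j$, the size $s_h$ equals $s_h+\eta-d_h$ clipped to $[-K,K]$.

If $d_h>\eta$, then $s_h=-K$ and so $d_h=0$, which is absurd. Thus $d_h\le\eta$ for all $h\ne j$, and $d_j>0$. Then no $s_h$ equals $K$, so all demands equal $\eta>1$. Hence $T$ covers $S$. The solution is locally bounded and has a closed graph as a function of $(s_j,m)$, so it is continuous.

The graph joining agents to their favorites is connected, because each component has more agents than pieces. So $s$ is obtained from $s_j$ by solving at most three indifference equations in turn, each in one unknown. We try all $O(1)$ choices of these equations.
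\end{proof}

A \emph{split} is a pair $\{(S,T),(\bar S,\bar T)\}$, where $S$ is a nonempty proper set of public pieces and $T$ is a set of $|S|+1$ agents. Note that $|\bar T|=|\bar S|+1$. We call $S,\bar S$ its \emph{parts} and $T,\bar T$ its \emph{teams}. Its \emph{line} is the set of configurations at level $m$ where $T$ covers $S$ and $\bar T$ covers $\bar S$.

Lemma~\ref{lem:curve} describes the line. If $C$ and $D$ lie in the same part, then $s_C+s_D=0$ fixes that part, and the other part moves freely along its curve. Otherwise the line is parametrized by $t$, and one part grows while the other shrinks. We move \emph{toward $T$} when $S$ grows or $\bar S$ shrinks.

An agent's \emph{advantage} is her best value in $S$ minus her best value in $\bar S$. As we move toward $T$, every advantage increases strictly from $-\infty$ to $\infty$. The \emph{edge} of the split is the part of the line where all advantages in $T$ are positive and all advantages in $\bar T$ are negative. It is an open interval, possibly empty, and it lies in $\Sigma_m$.

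At $x\in\Sigma_m$, consider the graph that joins the agents to the pieces they want. Each component has more agents than pieces, so there are at most two components. If there are two, then $x$ lies on an edge. If there is one, we call $x$ a \emph{vertex}. The ends of a nonempty edge are vertices. The resulting picture resembles the description of tropical lines as trees \cite{SS04}.

\begin{lemma}\label{lem:tree}
The vertices and nonempty edges make $\Sigma_m$ a tree of size $O(1)$. Moreover:
\begin{enumerate}
\item[(a)] The edges at a vertex correspond to its maximal tight sets. Each leaves the vertex toward the team of that set.
\item[(b)] There is exactly one vertex $\rho(m)$ at which agent $1$ is in no tight team, and it is continuous in $m$.
\item[(c)] At most one edge has teams of size three. If $T,\bar T$ are its teams, then at every point of $\Sigma_m$ outside this edge, exactly one of $T,\bar T$ is contained in a tight team.
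\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that two vertices have the same graph and some piece is larger at the second. Following the ties, all four pieces are larger there, contrary to $s_C+s_D=0$. So there are $O(1)$ vertices.

(a) Let $S$ be a maximal tight set at a vertex $x$, with team $T$. Then $T$ covers $S$. For nonempty $S'\subseteq\bar S$, the set $S\cup S'$ is not tight, so $|N_x(S')\setminus T|\ge|S'|+1$. Thus $\bar T$ covers $\bar S$. The advantages are negative in $\bar T$ and nonnegative in $T$, and one of them is zero because $x$ is a vertex. So an edge leaves $x$ toward $T$. Conversely, if an edge leaves $x$ toward $T$, then $N_x(S)=T$. No larger set is tight, since $\bar T$ covers $\bar S$.

(b) Such a vertex is exactly a configuration at which agents $2,\ldots,6$ cover all four pieces. The curve of Lemma~\ref{lem:curve} has exactly one point with $s_C+s_D=0$, and this point is continuous in $m$.

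Now orient every edge toward the team containing agent $1$. By (a) and Lemma~\ref{lem:basic}(b), $\rho(m)$ has no outgoing edge and every other vertex has exactly one. Along an oriented edge, either $u_1$ increases, or $u_1$ is constant and $s_A+s_B$ decreases. So there is no directed cycle, and the graph is a tree.

(c) Walk along a simple path. Suppose that we enter a vertex moving toward $T$ and leave it toward $T'$. Then $\bar T$ and $T'$ are disjoint tight teams, so $T'\subseteq T$. Equality would make the graph at this vertex disconnected. So the team ahead of us shrinks strictly, and two edges cannot both have teams of size three.

A path from a point $x$ through the edge in question starts toward a tight team of $x$, and that team contains $T$ or $\bar T$. Suppose that both were contained in tight teams. Tight teams have at most four agents, so by Lemma~\ref{lem:basic}(b) both $T$ and $\bar T$ would be tight teams. Then $x$ would lie on the edge.
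\end{proof}

\subsection{A monotone sign and the graph $G$}

Each split has a \emph{reference team}. If $C$ and $D$ lie in the same part, it is the team of the other part. Otherwise it is the team of the part containing $A$. At a point of an edge with reference team $T$, draw an \emph{arrow} toward $T$ if $\pi_T>\gamma$, and toward $\bar T$ otherwise. The point is a \emph{zero} if $\pi_T=\gamma$.

A split is \emph{hard} if its parts are $\{A,C\},\{B,D\}$ or $\{A,D\},\{B,C\}$. All other splits are \emph{easy}. By Lemma~\ref{lem:tree}(c), each level has at most one hard edge.

\begin{lemma}\label{lem:easy}
An easy edge has at most one zero. Given a short $m$, all vertices of $\Sigma_m$ and all zeros of its easy edges can be found with $O(\log^2n)$ queries.
\end{lemma}
\begin{proof}
Move along an easy edge away from its reference team $T$. The values $u_i$ for $i\in T$ strictly decrease, $a$ does not increase, and $c$ does not decrease. By \eqref{eq:marks}, $\pi_T$ strictly increases.

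Every vertex is $\rho(m)$ or an end of an edge. So each required point is found by $O(1)$ successive binary searches along the curves of Lemma~\ref{lem:curve}, at $O(\log n)$ queries per step.
\end{proof}

\begin{lemma}\label{lem:graph}
There is a graph $G$ with short nodes that satisfies item~1 of Theorem~\ref{thm:dec}, and all of whose points are vertices or zeros. The part of $G$ near a given short point can be determined with $O(\log n)$ queries.
\end{lemma}
\begin{proof}
The \emph{sheet} of a split is the union of its edges over $0<m<1$. By Lemma~\ref{lem:curve}, it is homeomorphic to an open subset of the plane. By Lemma~\ref{lem:basic}(c), it is open in $\Sigma$.

By Fact~\ref{fact:short}, an arrangement of hyperplanes with short coefficients cuts $\Sigma$ into a finite complex of relatively open convex cells with the following property. On each cell, the wanted pieces and the signs of $m$, $m-1$, $E$ and all $\pi_T-\gamma$ are constant. Each level is a finite tree, so the cells have dimension at most two, and every $2$-cell lies in a sheet.

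We work with chains modulo two. The curve $\rho$ is a $1$-chain from level $0$ to $x^1$. Let $W$ be the sum of the $2$-cells whose arrows point away from the team containing agent $1$. Put
\[
\Gamma=\rho+\partial W,\qquad\text{so that}\qquad \partial\Gamma=\rho(0)+x^1.
\]
We claim that every $1$-cell $e$ of $\Gamma$ above level $0$ consists of undecided vertices or of undecided zeros.

Suppose first that $e$ lies in a sheet. Then it is not part of $\rho$, and it borders exactly two $2$-cells. Their arrows differ, so $e$ consists of zeros. On an edge, every tight team is contained in one of the two teams of the edge. At a decided point, one of these two teams would therefore have pressure above $\gamma$ and the other below $\gamma$. So zeros are undecided.

Otherwise $e$ consists of vertices. Each level has finitely many vertices, so $e$ crosses the levels transversally. Fix $x\in e$ and let $m$ be its level. The $2$-cells bordering $e$ correspond to the edges of $\Sigma_m$ at $x$. Let $o$ be the number of these edges whose arrow near $x$ points away from $x$. Let $o'$ be the number of them that leave $x$ toward a team containing agent $1$. The coefficient of $e$ in $\partial W$ is $o+o'$. Since $o'=0$ if $x=\rho(m)$ and $o'=1$ otherwise, the coefficient of $e$ in $\Gamma$ is $o+1$.

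If $x$ were decided by a tight team $T$, then on each edge at $x$ the arrow would point toward the team containing $T$, whichever team is the reference. Exactly one edge leaves $x$ toward such a team, so $o=1$ and $e$ would not be in $\Gamma$. This proves the claim.

Let $G$ consist of the $1$-cells of $\Gamma$ on which $E>0$, with their endpoints. It avoids level $0$. Vertices and zeros together form a closed set, and so do the undecided points. Hence every point of $G$ is an undecided vertex or zero. A node with $E>0$ has the same degree in $G$ as in $\Gamma$, which is odd exactly for $x^1$. Every other node has $E=0$ and thus solves $\Cake$.

Finally, near a point $x$ the construction depends only on the functions $w_i$ near the four public pieces and near $(a,\alpha_i)$ and $(\beta_i,c)$. Once the marks are known, $O(1)$ grid values determine these functions locally. The directions of $G$ at $x$ then come from a linear problem of constant size.
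\end{proof}

\subsection{Labels for a hard split}

Fix a hard split with reference team $T$. Let $Z$ be the set of points on its lines, at levels in $[0,1]$, at which $\pi_T=\gamma$, all advantages in $T$ are nonnegative, and all advantages in $\bar T$ are nonpositive. This closed set contains all zeros of the split. A point of $Z$ is \emph{lower} if an agent in $T$ has advantage zero, and \emph{upper} if an agent in $\bar T$ does. Only at these points can the zeros of the split meet the rest of $G$.

\begin{lemma}\label{lem:hard}
A point of $Z$ is determined by its coordinate $c$, and can be found from $c$ with $O(\log^2n)$ queries. There are simple functions $f,g:[0,1]\to\R$ and $\varphi:Z\to\R$, together with $O(1)$ exceptional levels and $O(1)$ exceptional values of $c$, such that:
\begin{enumerate}
\item[(a)] Between consecutive exceptional levels, $f$ and $g$ are continuous and strictly monotone. The function $\varphi$ is continuous wherever $c$ is not exceptional.
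\item[(b)] At a level $m$ that is not exceptional, $\varphi=f(m)$ at a lower point and $\varphi=g(m)$ at an upper point. If the edge is empty at this level, then $f(m)=g(m)=m$.
\item[(c)] The exceptional levels and values can be found with $O(\log^4n)$ queries. Each of $f,g,\varphi$ takes every value $O(1)$ times, and can be evaluated and inverted with $O(\log^3n)$ queries.
\end{enumerate}
\end{lemma}

\begin{proof}
We divide $[0,1]$ into $O(1)$ closed intervals, called \emph{zones}, whose ends are exceptional. We treat each zone separately and ensure that $\varphi=c$ at both of its end levels. The definitions of $\varphi$ on adjacent zones then agree. At exceptional levels we put $f(m)=g(m)=m$.

\medskip\noindent\textbf{Step 1: Parallel zones.}
Call a zone $[m_0,m_1]$ \emph{parallel} if it has simple, continuous, strictly increasing functions $\ell,r$ with the following properties.
\begin{itemize}
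\item Every point of $Z$ at level $m$ has $\ell(m)\le c\le r(m)$. Lower points have $c=\ell(m)$, and upper points have $c=r(m)$.
\item If $\ell(m)<r(m)$, then the edge at level $m$ is nonempty.
\end{itemize}
On such a zone define
\[
f(m)=\begin{cases}\ell(m)&\text{if }\ell(m)\le r(m_0),\\ m&\text{otherwise,}\end{cases}
\qquad
g(m)=\begin{cases}r(m)&\text{if }r(m)\ge\ell(m_1),\\ \ell^{-1}\big(\max\{\ell(m),r(m)\}\big)&\text{otherwise,}\end{cases}
\]
\[
\varphi=\begin{cases}\ell^{-1}(c)&\text{if }r(m_0)<c<\ell(m_1),\\ c&\text{otherwise.}\end{cases}
\]
Declare exceptional the levels where $\ell(m)=r(m_0)$ or $r(m)=\ell(m_1)$, and the values $c=r(m_0)$ and $c=\ell(m_1)$. Then (a) holds, and $\varphi=c$ at both end levels.

Let $m_0<m<m_1$. A lower point has $c=\ell(m)<\ell(m_1)$, so $\varphi=f(m)$. An upper point has $c=r(m)>r(m_0)$ and $\ell(m)\le r(m)$, so $\varphi=g(m)$. If the edge is empty, then $r(m_0)<r(m)\le\ell(m)<\ell(m_1)$, so $f(m)=g(m)=m$. This proves (b).

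\medskip\noindent\textbf{Step 2: The parts $\{A,C\}$ and $\{B,D\}$.}
Three agents cover two pieces exactly at the median of their three indifference points. Given $(c,m)$, the team $\bar T$ therefore determines $t$, and then $T$ determines $a$. Both $t$ and $a$ are strictly increasing in $c$ and strictly decreasing in $m$. The same is then true of every advantage.

Let $\ell(m)$ be the value of $c$ at which the least advantage in $T$ is zero. Let $r(m)$ be the value at which the greatest advantage in $\bar T$ is zero. These functions make $[0,1]$ a single parallel zone. They and their inverses take $O(\log^2n)$ queries to evaluate.

On $Z$, each $i\in T$ has $u_i=\max\{w_i(A),w_i(C)\}$. With this expression for $u_i$, \eqref{eq:marks} shows that $\pi_T$ is strictly increasing in $m$ for fixed $c$. So $c$ determines the point of $Z$, and a binary search finds it with $O(\log^2n)$ queries.

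\medskip\noindent\textbf{Step 3: The parts $\{A,D\}$ and $\{B,C\}$.}
Here $T$ determines $a$ as a strictly decreasing function of $t$. On $Z$, each $i\in T$ has $u_i=\max\{w_i(A),w_i(D)\}$. With this expression, $\pi_T$ does not depend on $m$, and it is an increasing bijection of $\R$ in each of $c$ and $t$. So the equation $\pi_T=\gamma$ reads $t=\zeta(c)$ for a decreasing bijection $\zeta$. The team $\bar T$ determines $m$ from $(c,t)$, again as an increasing bijection in each variable.

Let $M(c,c')$ be the level determined by $(c,\zeta(c'))$. It is continuous, strictly increasing in $c$ and strictly decreasing in $c'$. A point of $Z$ has level $M(c,c)$, so it is determined by $c$. The functions $\zeta$ and $M$, and their inverses in each variable, take $O(\log^2n)$ queries to evaluate.

Now regard $c$, $m$ and $t$ as independent, with $a$ still determined by $t$. Every advantage is nondecreasing in $c$ and strictly decreasing in $t$. Fix $m$ and move along $t=\zeta(c)$. Let $\theta_i^B(m)$ be the value of $c$ at which agent $i$ is indifferent between $B$ and the better of $A,D$. Define $\theta_i^C(m)$ in the same way. Then $\theta_i^B$ is strictly increasing, $\theta_i^C$ is strictly decreasing, and her advantage has the sign of $c-\max\{\theta_i^B,\theta_i^C\}$. Put
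\[
p(m)=\max_{i\in T}\ \max\{\theta_i^B(m),\theta_i^C(m)\},\qquad
q(m)=\min_{i\in\bar T}\ \max\{\theta_i^B(m),\theta_i^C(m)\}.
\]
We have two facts.
\begin{enumerate}
\item[(F1)] A point of $Z$ at level $m$ has $M(c,c)=m$ and $p(m)\le c\le q(m)$. Lower points have $c=p(m)$, and upper points have $c=q(m)$.
\item[(F2)] If $M(c,c')=m$ for some $c,c'\in(p(m),q(m))$, then the edge at level $m$ is nonempty.
\end{enumerate}
Fact (F1) is immediate. For (F2), the point with coordinates $c$ and $t=\zeta(c')$ lies on the line. It has $c>p(m)$ and $t<\zeta(p(m))$, so all advantages in $T$ are positive. Comparing with $q(m)$ shows that all advantages in $\bar T$ are negative.

Cut $[0,1]$ into zones at the at most $36$ levels where some $\theta_i^B$ equals some $\theta_j^C$. Inside a zone, neither $p$ nor $q$ can pass from the increasing family to the decreasing one or back. So each is strictly monotone on each zone.

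Facts (F1) and (F2), and the monotonicity of $M$, are preserved if we reverse the order of the levels and exchange the arguments of $M$. Our constructions use only the order of the levels. So we may assume that $q$ is increasing on the zone $[m_0,m_1]$.

\smallskip\noindent\textbf{Case 1: $p$ is increasing.}
Define $\lambda_m$ by $M(\lambda_m(c'),c')=m$. It is strictly increasing in both $c'$ and $m$. Hence
\[
\ell(m)=\max\{p(m),\lambda_m(p(m))\}\quad\text{and}\quad r(m)=\min\{q(m),\lambda_m(q(m))\}
\]
are strictly increasing. A point of $Z$ at level $m$ has $\lambda_m(c)=c$, so (F1) gives the first property of a parallel zone. If $\ell(m)<c<r(m)$, then both $c$ and $\lambda_m^{-1}(c)$ lie in $(p(m),q(m))$, so (F2) gives the second. Thus Step~1 applies.

\smallskip\noindent\textbf{Case 2: $p$ is decreasing.}
Put $\hi(m)=M(q(m),p(m))$, which is strictly increasing, and $\lo(m)=M(p(m),q(m))$, which is strictly decreasing. Then
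\begin{equation}\label{eq:box}
p(m)\le c\le q(m)\quad\Longrightarrow\quad \lo(m)\le M(c,c)\le\hi(m).
\end{equation}
If $\lo(m)<m<\hi(m)$, then $p(m)<q(m)$, and the edge is nonempty by (F2) and the intermediate value theorem.

For a point of $Z$ in the zone, let $\mu(c)$ be the first level of the zone at which $p\le c\le q$. This is a continuous function of $c$. Define
\[
(f(m),g(m))=\begin{cases}(p(m),q(m))&\text{if }\hi(m)\ge m_1\text{ and }\lo(m)<m,\\ (m,m)&\text{otherwise,}\end{cases}
\]
\[
\varphi=\begin{cases}\mu(c)&\text{if }\mu(c)>m_0\text{ and }\hi(\mu(c))<m_1,\\ c&\text{otherwise.}\end{cases}
\]
Declare exceptional the root $m^*$ of $\hi(m)=m_1$ and the root of $\lo(m)=m$, if they exist in the zone. Also declare exceptional the values of $p$ and $q$ at $m_0$ and at $m^*$. Then (a) holds. A point of $Z$ at level $m_0$ has $\mu(c)=m_0$. A point at level $m_1$ has $\hi(\mu(c))\ge m_1$ by \eqref{eq:box}. So $\varphi=c$ at both end levels.

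Let $m$ be a level that is not exceptional. If the first case in the definition of $(f,g)$ applies, then $\lo(m)<m<\hi(m)$, so the edge is nonempty. A lower or upper point at level $m$ has $\mu(c)=m$. It also has $\lo(m)\le m$ by \eqref{eq:box}, and this inequality is strict because $m$ is not exceptional. If $\hi(m)<m_1$, then $\varphi=m=f(m)=g(m)$. Otherwise $\varphi=c$, $f(m)=p(m)$ and $g(m)=q(m)$. This proves (b).

\medskip\noindent\textbf{Query complexity.}
Only Step~3 remains to be counted. To compare a given $c$ with $p(m)$ or $q(m)$, we compute $\zeta(c)$ and the advantages. This takes $O(\log^2n)$ queries. The same bound holds for comparisons with $\ell(m)$ and $r(m)$, since
\[
\ell(m)\le c\iff p(m)\le\min\{c,\lambda_m^{-1}(c)\},\qquad
r(m)\ge c\iff q(m)\ge\max\{c,\lambda_m^{-1}(c)\}.
\]
One binary search therefore evaluates or inverts any of $p,q,\ell,r$ on a zone with $O(\log^3n)$ queries. The same holds for evaluating $\mu$, $\theta_i^B$ and $\theta_i^C$. Each exceptional level needs at most one further binary search. Finally, within a zone, $\varphi=y$ forces $c$ to be one of $y$, $\ell(y)$, $p(y)$ and $q(y)$. This proves (c).
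\end{proof}

\subsection{Putting the labels together}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Take $G$ from Lemma~\ref{lem:graph}, which gives item~1. Let $x$ be a vertex or a zero at level $m$. If $\Sigma_m$ has no hard edge, put $\Phi(x)=m$. Otherwise it has exactly one. With $T,f,g,\varphi$ belonging to that split, put
\[
\Phi(x)=\begin{cases}
\varphi(x)&\text{if $x$ lies on the hard edge,}\\
f(m)&\text{if it does not, and $T$ is contained in a tight team at $x$,}\\
g(m)&\text{if it does not, and $\bar T$ is contained in a tight team at $x$.}
\end{cases}
\]
This is well defined by Lemma~\ref{lem:tree}(c). Item~4 follows from Lemmas~\ref{lem:easy}--\ref{lem:hard}.

For item~3, suppose that $\Phi(x)=y$. If $x$ lies on a hard edge, it is one of the $O(1)$ preimages of $y$ under some $\varphi$. Otherwise its level is $y$, or a preimage of $y$ under some $f$ or $g$. There are $O(1)$ such levels, and Lemma~\ref{lem:easy} lists the candidates at each.

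For item~2, list the vertices and easy zeros at all exceptional levels of all hard splits. For each hard split, also list the points of $Z$ with an exceptional $c$. Let $x$ be any other point of $G$, and let $m$ be its level. We show that $\Phi$ is continuous on $G$ at $x$.

If $x$ lies on a hard edge, then all nearby points of $G$ lie in the same sheet, and $\Phi=\varphi$ is continuous at $x$. So assume that it does not. Then $m$ is not exceptional. It suffices to consider two kinds of sequences in $G$ that converge to $x$.

\emph{Points outside the hard edges.} If $\Sigma_m$ has a hard edge, then this edge persists at nearby levels. By Lemma~\ref{lem:basic}(c), the same one of $f$ and $g$ defines $\Phi$ at $x$ and at the nearby points, and it is continuous at $m$. If $\Sigma_m$ has no hard edge, then the functions $f$ and $g$ of every hard split are continuous at $m$ and equal $m$ there. In both cases the labels converge to $\Phi(x)$.

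\emph{Zeros of one hard split.} Then $x$ is a lower or upper point of the set $Z$ of this split, and the labels converge to $\varphi(x)$. Suppose that the edge of the split at level $m$ is nonempty. If $x$ is lower, then $T$ is a tight team at $x$, so $\Phi(x)=f(m)=\varphi(x)$. If $x$ is upper, then likewise $\Phi(x)=g(m)=\varphi(x)$. Suppose instead that the edge is empty. Then $\Sigma_m$ has no hard edge at all, since another one would persist and give two hard edges at a nearby level. So $\Phi(x)=m=\varphi(x)$.

All our procedures are binary searches of bounded depth on short numbers, together with computations of constant size. They therefore run in time polynomial in $\log n$.
\end{proof}

\section{Discussion and Open Problems}

Our argument accounts for six agents as four plus two. Fixing one cut leaves at most four pieces with a single moving end, and second order statistics assign two further pieces without conflict. By the lower bound of \cite{MS26}, no method can handle a seventh agent with polylogarithmically many queries.

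The exact power of the logarithm remains open. For six additive agents in the Robertson--Webb model, the bounds are now $\Omega(\log(1/\eps))$ \cite{BN22} and $O(\log^5(1/\eps))$. Corollary~\ref{cor:rw} uses cut queries only to simulate value queries, so a direct implementation may do better. It would be interesting to know whether five or six agents need $\omega(\log(1/\eps))$ queries, given that four need only $O(\log(1/\eps))$ \cite{MS26}.

\begin{thebibliography}{FHLT26}

\bibitem[BN22]{BN22} S.~Br\^anzei and N.~Nisan. The query complexity of cake cutting. In \emph{NeurIPS}, 2022.

\bibitem[CL22]{CL22} X.~Chen and Y.~Li. Improved upper bounds for finding Tarski fixed points. In \emph{EC}, 2022. arXiv:2202.05913.

\bibitem[DG85]{DG85} G.~Demange and D.~Gale. The strategy structure of two-sided matching markets. \emph{Econometrica}, 53, 1985.

\bibitem[DQS12]{DQS12} X.~Deng, Q.~Qi and A.~Saberi. Algorithmic solutions for envy-free cake cutting. \emph{Operations Research}, 60, 2012.

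\bibitem[FHLT26]{FHLT26} A.~Filos-Ratsikas, A.~Hollender, M.~Latifian and G.~Tyrovolas. Envy-free cake-cutting for five agents. arXiv:2611.33149, 2026.

\bibitem[FPS22]{FPS22} J.~Fearnley, D.~P\'alv\"olgyi and R.~Savani. A faster algorithm for finding Tarski fixed points. \emph{ACM Transactions on Algorithms}, 18, 2022.

\bibitem[HR25]{HR25} A.~Hollender and A.~Rubinstein. Envy-free cake-cutting for four agents. \emph{Journal of the ACM}, 2025.

\bibitem[MS26]{MS26} S.~Mackenzie and M.~Suzuki. Nearly settling the complexity of connected $\eps$-envy-free cake cutting. arXiv:2611.20890, 2026.

\bibitem[MSu19]{MSu19} F.~Meunier and F.~E.~Su. Multilabeled versions of Sperner's and Fan's lemmas and applications. \emph{SIAM Journal on Applied Algebra and Geometry}, 3, 2019.

\bibitem[SS04]{SS04} D.~Speyer and B.~Sturmfels. The tropical Grassmannian. \emph{Advances in Geometry}, 4, 2004.

\bibitem[Str80]{Str80} W.~Stromquist. How to cut a cake fairly. \emph{American Mathematical Monthly}, 87, 1980.

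\bibitem[Str08]{Str08} W.~Stromquist. Envy-free cake divisions cannot be found by finite protocols. \emph{Electronic Journal of Combinatorics}, 15, 2008.

\bibitem[Woo80]{Woo80} D.~R.~Woodall. Dividing a cake fairly. \emph{Journal of Mathematical Analysis and Applications}, 78, 1980.

\end{thebibliography}
\end{document}
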